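\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{remark}{\sc Remark}[section]
\newtheorem{example}{\sc Example}[section]
\newcommand{\prob}{\stackrel{p}{\longrightarrow}}
\newcommand{\dist}{\stackrel{d}{\longrightarrow}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\Large\bf Why Does the Weighted Bootstrap of the\\
Aalen-Johansen Process Converge?\\
A Short Proof by Swapping Weights.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exchangeably weighted bootstrap versions of the Aalen-Johansen process for
competing risks have a Gaussian limit, whose covariance is perturbed by the
centering of the resampled terms. Dobler and Pauly (2014) proved this under six
conditions on the weights, using a conditional central limit theorem for
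weighted resampling and a case analysis of mixed fourth moments. We give a short
and elementary proof based on the fact that swapping two weights does not change
their joint law. Averaging over all swaps yields asymptotic normality. Swapping
within disjoint pairs produces independent signs, and tightness then follows
from Doob's inequality. Four of the six conditions, including all moment
conditions, turn out to be unnecessary.
\end{abstract}

\noindent{\bf Keywords:} Aalen-Johansen estimator; Competing risks;
Exchangeability; Symmetrization; Tightness; Weighted bootstrap.

\section{Introduction}

In a competing risks study each individual fails from at most one of several
causes. The probability of having failed from a given cause by a given time is
the cumulative incidence function (CIF), and its standard estimator is that of
Aalen and Johansen (1978). The Gaussian limit of this estimator has an unknown
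covariance and dependent increments, so critical values are usually found by
resampling. Lin (1997) attached independent normal multipliers to the observed
transitions, and Beyersmann et al.\ (2013) justified this wild bootstrap for
general i.i.d.\ multipliers.

Schemes such as Efron's bootstrap have weights which are merely exchangeable,
see Mason and Newton (1992) and Pr{\ae}stgaard and Wellner (1993). The main
theorem of Dobler and Pauly (2014, Theorem~3.1) identifies the conditional limit
of the resampled Aalen-Johansen process for such weights. Its proof takes finite
dimensional convergence from Pauly (2011), with the covariances obtained from
Beyersmann et al.\ (2013) and Rebolledo's theorem. Most of the work goes into
tightness. A product of two squared increments is expanded into a fourfold sum,
five patterns of coinciding indices are estimated, and the result is dominated
by a power of the increment of a suitable continuous function. Three conditions
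on mixed fourth moments of the weights are imposed for this purpose.

Later work has dealt with related schemes. Dobler et al.\ (2017) allow
data-dependent multipliers, while Bluhmki et al.\ (2019) and Dietrich et al.\
(2023) treat the wild bootstrap by martingale limit theorems. In these papers
the multipliers are independent given the data. Lin et al.\ (2026) use
exchangeable weights for right-censored data, but they reweight the whole
Nelson-Aalen estimator and apply the bootstrap theorem for empirical processes
with the delta method. We are not aware of a second proof of the theorem of
Dobler and Pauly. The present paper provides
\begin{itemize}
\item[(1)] a short proof which uses no central limit theorem, whether for
resampling statistics, martingales or empirical processes, and
\item[(2)] as a by-product, the same conclusion under only the first two of the
six original conditions on the weights.
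\end{itemize}
As in the original theorem, the observations need only follow the multiplicative
intensity model of Andersen et al.\ (1993).

Section~\ref{sec:model} fixes the model. Section~\ref{sec:res} states the
theorem and explains the argument, and Section~\ref{sec:dis} relates its
ingredients to earlier work. The complete proof is in the Appendix.

\section{Model, Notation and Estimators}\label{sec:model}

Consider $n$ independent copies of a Markov process which starts in state $0$
and moves to one of the absorbing states $j=1,2$ with cause-specific hazards
$\alpha_j$. If $T$ denotes the time of this transition, the CIFs are the
continuous functions $F_j(s)=\int_0^s P(T\ge u)\alpha_j(u)\,du$. Let $\tau$ be
such that $P(T>t)>0$ and $\int_0^t(\alpha_1+\alpha_2)\,du<\infty$ for all
$t<\tau$. We fix any such $t$.

Let $N_{j;i}(s)$ indicate that individual $i$ has been observed to enter state
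$j$ during $(0,s]$. Thus $N_{1;i}+N_{2;i}\le1$. Put $N_j=\sum_{i=1}^nN_{j;i}$,
let $Y(u)\le n$ be the number at risk just before $u$, and write
$J=\one(Y>0)$, with $0/0=0$. The multiplicative intensity model says that
\[
 M_j(s)=N_j(s)-\int_0^sY\alpha_j\,du,\qquad j=1,2,
\]
are local square integrable martingales with predictable variation
$\int_0^sY\alpha_j\,du$. It covers independent right-censoring, left-truncation
and filtering. We assume that
\begin{equation}\label{eq:Y}
 \sup_{u\in[0,t]}|Y(u)/n-y(u)|\prob0
 \quad\text{for a deterministic $y$ with}\quad\inf_{u\in(0,t]}y(u)>0 .
\end{equation}
With the Kaplan-Meier estimator $\widehat P$, the Aalen-Johansen estimators are
$\hat F_j(s)=\int_0^s\widehat P(T>u-)\,J(u)/Y(u)\,dN_j(u)$. They take values in
$[0,1]$, and under \eqref{eq:Y} they are uniformly consistent (Andersen et al.,
1993, Theorem~IV.4.1):
\begin{equation}\label{eq:cons}
 \sup_{s\in[0,t]}|\hat F_j(s)-F_j(s)|\prob0,\qquad j=1,2 .
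\end{equation}

To treat both causes at once, put $g_1=1-F_2$ and $g_2=F_1$, with estimators
$\hat g_1(u)=1-\hat F_2(u-)$ and $\hat g_2(u)=\hat F_1(u-)$. Define the
continuous functions
\begin{align*}
 \zeta(r,s)&=\sum_{j=1}^2\int_0^{r\wedge s}
   \{g_j(u)-F_1(r)\}\{g_j(u)-F_1(s)\}\frac{\alpha_j(u)}{y(u)}\,du,\\
 \xi(s)&=\sum_{j=1}^2\int_0^s\{g_j(u)-F_1(s)\}\alpha_j(u)\,du .
\end{align*}
Here $\zeta$ is the asymptotic covariance function of $\sqrt n(\hat F_1-F_1)$,
although we shall not use this fact.

\section{Weighted Resampling without Moment Conditions}\label{sec:res}

Each combination of an individual $1\le i\le n$ and a cause $j=1,2$ contributes
a process
\[
 Z_{(j-1)n+i}(s)=\int_0^s\{\hat g_j(u)-\hat F_1(s)\}\frac{J(u)}{Y(u)}\,dN_{j;i}(u),
 \qquad 0\le s\le t .
\]
Let $(w_1,\dots,w_{2n})$ be an exchangeable random vector, independent of the
data. The dependence of $Z_i$ and $w_i$ on $n$ is not displayed, and a bar
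denotes the average over all $2n$ indices. The weighted bootstrap process is
\begin{equation}\label{eq:W}
 \widehat W_n^*=\sqrt{2n}\sum_{i=1}^{2n}w_i(Z_i-\bar Z)
 =\sqrt{2n}\sum_{i=1}^{2n}(w_i-\bar w)Z_i .
\end{equation}
Of the weights we require only that
\begin{gather}
 n^{-1/2}\max_{1\le i\le2n}|w_i-\bar w|\prob0,\label{eq:W1}\\
 \kappa_n^2:=\frac1{2n}\sum_{i=1}^{2n}(w_i-\bar w)^2\prob1 .\label{eq:W2}
\end{gather}

\begin{theorem}\label{thm}
Let $t<\tau$ and assume \eqref{eq:Y}, \eqref{eq:W1} and \eqref{eq:W2}. Then,
conditionally on the data,
\[
 \widehat W_n^*\dist U^*\quad\text{on the Skorokhod space } D[0,t]
\]
in probability, where $U^*$ is a centered Gaussian process with continuous paths
and covariance function
\[
 \zeta^*(r,s)=2\zeta(r,s)-\xi(r)\xi(s).
\]
\end{theorem}

\begin{remark}\rm
(a) As usual, the assertion means that the Prokhorov distance between the
conditional law of $\widehat W_n^*$ and the law of $U^*$ tends to zero in
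probability.\\[.5ex]
(b) Write $\tilde w_i=w_i-\bar w$. Theorem~3.1 of Dobler and Pauly (2014)
assumes in addition that $\tilde w_1$ converges in distribution to a variable
with mean $0$ and variance $1$, and that each of
\[
 E[\tilde w_1^4],\qquad nE[\tilde w_1^2\tilde w_2\tilde w_3],\qquad
 n^2E[\tilde w_1\tilde w_2\tilde w_3\tilde w_4]
\]
has upper limit less than infinity. It is therefore contained in
Theorem~\ref{thm}. Example~\ref{ex} in the Appendix gives weights which only the
present version covers.\\[.5ex]
(c) Apart from \eqref{eq:cons} and basic facts on martingales and weak
convergence, the proof uses two textbook results. The first is Doob's inequality
$E\max_{k\le m}X_k^4\le(4/3)^4EX_m^4$ for a martingale $(X_k)$. The second is
the usual tightness criterion in terms of the modulus
$\omega(x,\delta)=\sup_{|r-s|\le\delta}|x(r)-x(s)|$, see Billingsley (1968,
Theorem~15.5). If random elements $X_n$ of $D[0,t]$ satisfy $X_n(0)=0$ and
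\begin{equation}\label{eq:tight}
 \lim_{\delta\downarrow0}\limsup_{n\to\infty}P(\omega(X_n,\delta)>\lambda)=0
 \quad\text{for all }\lambda>0,
\end{equation}
then $(X_n)$ is tight and each of its limit laws is concentrated on continuous
functions.
\end{remark}

Three observations make the proof short. First, we divide the centered weights
by their Euclidean norm. By \eqref{eq:W2} this costs only an application of
Slutsky's lemma. The resulting weights $v_i$ are bounded, so no moment
conditions arise.

Second, we keep the factor $\hat F_1(s)$ outside the sum in \eqref{eq:W}. For
fixed data, what remains are two ordinary partial sum processes of the $v_i$,
with bounded coefficients and in the order of the event times.

Third, there are $2n$ weights but at most $n$ events. Hence every weight $v_i$
which occurs in these partial sums can be paired with a weight $v_{i'}$ which
does not. Since each pair can be swapped separately, the differences
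$v_i-v_{i'}$ have independent symmetric signs, and Doob's inequality applies to
their partial sums. A conditional expectation then removes the partners. This
replaces the case analysis of mixed moments.

\section{Discussion}\label{sec:dis}

Theorem~\ref{thm} shows that the limit found by Dobler and Pauly (2014) depends
only on the exchangeability, the scale and the individual negligibility of the
weights. In particular, the perturbation $\xi(r)\xi(s)$ also appears for
subsampling and for heavy-tailed multipliers with finite variance. The form of
the limit and its explanation by the centering in \eqref{eq:W} are due to those
authors. The passage to fixed data along subsequences is likewise taken from
their paper and from Beyersmann et al.\ (2013). We do not revisit their
two-sample tests.

The tools collected in Lemma~\ref{lem} have classical origins. Part~(a) is a
form of the permutation central limit theorem of Wald and Wolfowitz (1944),
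Noether (1949) and Hoeffding (1951). We prove it in order to keep the argument
self-contained, using the exchangeable pairs of Stein (1986) and a differential
equation for the characteristic function as in Tikhomirov (1980). The same
transposition identity appears in Chatterjee (2005, Proposition~3.10).

Part~(b) adapts the symmetrization argument of empirical process theory (van der
Vaart and Wellner, 1996, Section~2.3), with the unused weights in the role of
the independent second sample. For earlier comparisons of exchangeable sums with
sums of random signs see Chobanyan and Salehi (2001). Maximal inequalities in
$L^2$ for weighted permuted sums are given by Garsia (1970) and Pozdnyakov and
Steele (2013). For our purpose it matters that the bound in (b) is quadratic in
the length of the block, so that it can be summed over a fine partition. Related
functional limit theorems are those of Billingsley (1968, Section~24) for
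unweighted exchangeable sums and of Barbour and Janson (2009) for combinatorial
sums. None of the results mentioned in this section is used below.

\section{Appendix}

{\it Proof of Theorem~\ref{thm}.}
Put $v_i=(w_i-\bar w)/(\sqrt{2n}\,\kappa_n)$. On the event $\{\kappa_n=0\}$, let
$(v_i)_i$ instead be an independent, uniformly random arrangement of $n$ entries
$(2n)^{-1/2}$ and $n$ entries $-(2n)^{-1/2}$. Then $(v_i)_i$ is exchangeable and
independent of the data, and
\begin{equation}\label{eq:v}
 \sum_{i=1}^{2n}v_i=0,\qquad\sum_{i=1}^{2n}v_i^2=1,\qquad
 \eps_n:=E\max_iv_i^2\to0 ,
\end{equation}
the last by \eqref{eq:W1}, \eqref{eq:W2} and bounded convergence. We have
$\widehat W_n^*=\kappa_nV_n$ with $V_n=2n\sum_iv_iZ_i$. By Slutsky's lemma it
suffices to prove the theorem for $V_n$.

\medskip\noindent{\it Step 1: Fixing the data.}
If random functions $H_n$ converge in probability, uniformly on $(0,t]$, to a
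bounded measurable deterministic function $h$, then
\begin{equation}\label{eq:lln}
 \frac1n\int_0^sH_n\,dN_j\prob\int_0^shy\alpha_j\,du,\qquad s\le t .
\end{equation}
Indeed, $H_n$ may be replaced by $h$ because $N_j\le n$. The martingale part
$n^{-1}\int_0^sh\,dM_j$ has second moment at most
$n^{-1}\int_0^th^2\alpha_j\,du$, and the remaining part
$\int_0^sh\,(Y/n)\alpha_j\,du$ converges by \eqref{eq:Y}.

By \eqref{eq:Y} and \eqref{eq:cons} we may take for $H_n$ the constant $1$, the
function $\{\hat g_j-\hat F_1(s)\}nJ/Y$, or a product of two such functions.
Since each $N_{j;i}$ jumps at most once, summing \eqref{eq:lln} over $j$ gives
\begin{equation}\label{eq:data}
\begin{gathered}
 \frac{N_1(s)+N_2(s)}n\prob G(s):=\int_0^sy(\alpha_1+\alpha_2)\,du,\\
 \sum_{i=1}^{2n}Z_i(s)\prob\xi(s),\qquad
 n\sum_{i=1}^{2n}Z_i(r)Z_i(s)\prob\zeta(r,s).
\end{gathered}
\end{equation}
The function $G$ is continuous and nondecreasing, and $G(t)\le1$.

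Let $I$ be a countable dense subset of $[0,t]$ containing $0$ and $t$. Every
subsequence has a further subsequence along which \eqref{eq:Y}, \eqref{eq:cons}
and, for all $r,s\in I$, \eqref{eq:data} hold almost surely. It is enough to
show $V_n\dist U^*$ along such a subsequence, for each realization of the data
with these limits. From now on only the weights are random.

Let $t_i$ be the jump time in $(0,t]$ of the counting process that defines
$Z_i$, with $t_i=\infty$ if there is none. At most $n$ of the $t_i$ are finite.
For large $n$ we have $2n/Y\le K:=4/\inf_{(0,t]}y$ on $(0,t]$, and so
\begin{equation}\label{eq:ab}
 2nZ_i(s)=\one(t_i\le s)\{a_i-\hat F_1(s)b_i\}
 \quad\text{with numbers }a_i,b_i\in[0,K].
\end{equation}

\medskip\noindent{\it Step 2: Finite dimensional distributions.}
Let $s_1,\dots,s_q\in I$ and $\theta_1,\dots,\theta_q\in\mathbb R$. Then
$\sum_k\theta_kV_n(s_k)=\sum_ic_iv_i$ with
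$c_i=2n\sum_k\theta_k\{Z_i(s_k)-\bar Z(s_k)\}$. These coefficients sum to zero
and are uniformly bounded by \eqref{eq:ab}. Moreover,
\[
 \frac1{2n}\sum_ic_i^2=\sum_{k,l}\theta_k\theta_l
 \Big\{2n\sum_iZ_i(s_k)Z_i(s_l)-\sum_iZ_i(s_k)\sum_iZ_i(s_l)\Big\},
\]
which tends to $\sum_{k,l}\theta_k\theta_l\zeta^*(s_k,s_l)$ by \eqref{eq:data}.
By Lemma~\ref{lem}(a) below and the Cram\'er-Wold device, the finite dimensional
distributions of $V_n$ on $I$ converge to centered normal laws with covariance
$\zeta^*$.

\medskip\noindent{\it Step 3: Tightness.}
By \eqref{eq:ab}, $V_n=A_n-\hat F_1B_n$, where
\[
 A_n(s)=\sum_{i:\,t_i\le s}a_iv_i,\qquad B_n(s)=\sum_{i:\,t_i\le s}b_iv_i .
\]
Given $\eta>0$, choose $0=s_0<\dots<s_L=t$ in $I$ with
$G(s_l)-G(s_{l-1})\le\eta$ for all $l$, and let $\delta=\min_l(s_l-s_{l-1})$.
Two points at distance at most $\delta$ lie in the same or in adjacent cells of
this partition. Hence
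\[
 \omega(A_n,\delta)\le3\max_l\sup_{s_{l-1}\le s\le s_l}|A_n(s)-A_n(s_{l-1})| .
\]
The $l$th supremum is at most the largest absolute partial sum of the terms
$a_iv_i$ with $t_i\in(s_{l-1},s_l]$, listed in order of time. Their number $m_l$
satisfies $m_l\le n$ and $m_l/n\to G(s_l)-G(s_{l-1})$. By exchangeability,
Lemma~\ref{lem}(b) applies to each cell, with coefficients $a_i/K$. As $L$ is
fixed and $\eps_n\to0$, we obtain for $0<\lambda\le1$
\[
 \limsup_{n\to\infty}P(\omega(A_n,\delta)>6K\lambda)
 \le\frac{80}{\lambda^4}\sum_{l=1}^L\{G(s_l)-G(s_{l-1})\}^2
 \le\frac{80\,\eta}{\lambda^4}.
\]
Thus $A_n$ satisfies \eqref{eq:tight}, and by the same argument so does $B_n$.
In particular, $\sup_s|B_n(s)|$ is bounded in probability. Since $\hat F_1$
converges uniformly to the continuous function $F_1$, the inequality
\[
 \omega(V_n,\delta)\le\omega(A_n,\delta)+\omega(B_n,\delta)
 +\omega(\hat F_1,\delta)\sup_s|B_n(s)|
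\]
shows that $V_n$ satisfies \eqref{eq:tight} too. So $(V_n)$ is tight and every
limit process has continuous paths. By Step~2 and the continuity of $\zeta^*$,
every limit process is centered Gaussian with covariance $\zeta^*$ on all of
$[0,t]$.\hfill$\Box$

\begin{lemma}\label{lem}
For each $n$ let $(v_1,\dots,v_{2n})$ be exchangeable, suppose that \eqref{eq:v}
holds, and let $c_i=c_{n,i}$ be real numbers.\\[.5ex]
(a) If the $c_i$ are bounded uniformly in $i$ and $n$, $\sum_{i=1}^{2n}c_i=0$
and $\frac1{2n}\sum_{i=1}^{2n}c_i^2\to\sigma^2\ge0$, then
$\sum_{i=1}^{2n}c_iv_i\dist N(0,\sigma^2)$.\\[.5ex]
(b) If $|c_i|\le1$ for all $i$, $m\le n$ and $0<\lambda\le1$, then
\[
 P\Big(\max_{k\le m}\Big|\sum_{i=1}^kc_iv_i\Big|>2\lambda\Big)
 \le\frac{80}{\lambda^4}\Big(\frac{m^2}{n^2}+\eps_n\Big).
\]
\end{lemma}

\noindent{\it Proof of Lemma~\ref{lem}.}
A bounded exchangeable vector $(x_1,\dots,x_{2n})$ with sum zero has
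$E[x_1x_2]=-E[x_1^2]/(2n-1)$. For constants $|\beta_i|\le1$ this gives
\[
 E\Big(\sum_i\beta_ix_i\Big)^2
 =\frac{2n\sum_i\beta_i^2-(\sum_i\beta_i)^2}{2n-1}\,E[x_1^2]
 \le2E\sum_ix_i^2 .
\]
Take first $x_i=v_i$ and then $x_i=v_i^2-E[v_i^2]=v_i^2-\frac1{2n}$. In the
second case $\sum_ix_i^2\le\sum_iv_i^4\le\max_iv_i^2$. Hence
\begin{equation}\label{eq:var}
 E\Big(\sum_i\beta_iv_i\Big)^2\le2,\qquad
 \operatorname{Var}\Big(\sum_i\beta_iv_i^2\Big)\le2\eps_n .
\end{equation}

(a) After rescaling, $|c_k|\le1$. Put $S=\sum_kc_kv_k$ and
$\Delta_{kl}=(c_k-c_l)(v_k-v_l)$. Multiplying out and using
$\sum_kc_k=\sum_kv_k=0$ and $\sum_kv_k^2=1$, we find
\[
 \frac1{4n}\sum_{k,l}\Delta_{kl}=S,\qquad
 Q:=\frac1{8n}\sum_{k,l}\Delta_{kl}^2
 =\frac12\sum_kc_k^2v_k^2+\frac1{4n}\sum_kc_k^2+\frac{S^2}{2n}.
\]
Thus $Q\le2$, since $S^2\le2n$, and $E|Q-\sigma^2|\to0$ by \eqref{eq:var}.

Swapping $v_k$ and $v_l$ turns $(S,\Delta_{kl})$ into
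$(S-\Delta_{kl},-\Delta_{kl})$, so these two pairs have the same law. For
$f(x)=e^{\mathrm i\theta x}$ it follows that
\[
 E[Sf(S)]=\frac1{8n}\sum_{k,l}E\big[\Delta_{kl}\{f(S)-f(S-\Delta_{kl})\}\big]
 =E[Qf'(S)]+R,
\]
where, by Taylor's formula,
$|R|\le\frac12\theta^2E[Q\max_{k,l}|\Delta_{kl}|]\le4\theta^2\sqrt{\eps_n}$.
The characteristic function $\varphi_n$ of $S$ therefore satisfies
$\varphi_n'(\theta)+\sigma^2\theta\varphi_n(\theta)\to0$ uniformly on bounded
intervals. Multiplying by $e^{\sigma^2\theta^2/2}$ and integrating from $0$
yields $\varphi_n(\theta)\to e^{-\sigma^2\theta^2/2}$.

(b) For $i\le m$ put $d_i=v_i-v_{n+i}$, and let
$d^*=\max_{k\le m}|\sum_{i\le k}c_id_i|$. Swapping $v_i$ and $v_{n+i}$ changes
the sign of $d_i$ and leaves the other differences alone. So $(d_i)_i$ has the
same law as $(e_id_i)_i$, where the $e_i$ are independent symmetric signs,
independent of $(v_i)_i$. Conditionally on $(v_i)_i$, apply Doob's inequality
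and the elementary bound $E(\sum_ie_iz_i)^4\le3(\sum_iz_i^2)^2$ for real $z_i$.
This gives
\begin{align*}
 E[(d^*)^4]&\le3\Big(\frac43\Big)^4E\Big(\sum_{i\le m}d_i^2\Big)^2\\
 &\le40\,E\Big(\sum_{i\le m}(v_i^2+v_{n+i}^2)\Big)^2
 \le40\Big(\frac{m^2}{n^2}+2\eps_n\Big),
\end{align*}
because the last sum has mean $m/n$ and, by \eqref{eq:var}, variance at most
$2\eps_n$.

To remove the partners, let $\mathcal G=\sigma(v_1,\dots,v_n)$ and
$\mu=(v_1+\dots+v_n)/n$. The conditional means of $v_{n+1},\dots,v_{2n}$ given
$\mathcal G$ coincide by exchangeability and add up to $-n\mu$. Hence
$v_i=E[d_i\mid\mathcal G]-\mu$ for $i\le m$, and
\[
 \max_{k\le m}\Big|\sum_{i=1}^kc_iv_i\Big|\le E[d^*\mid\mathcal G]+m|\mu| .
\]
We have $E[\mu^2]\le2/n^2$ by \eqref{eq:var}. By the inequalities of Markov and
Jensen, the probability in (b) is thus at most
\[
 \frac{E[(d^*)^4]}{\lambda^4}+\frac{2m^2}{n^2\lambda^2}
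 \le\frac{80}{\lambda^4}\Big(\frac{m^2}{n^2}+\eps_n\Big).
\]
This proves the lemma and completes the proof of Theorem~\ref{thm}.\hfill$\Box$

\begin{example}\label{ex}\rm
The following weights satisfy \eqref{eq:W1} and \eqref{eq:W2}, but not the
assumptions of Dobler and Pauly (2014).\\[.5ex]
(a) {\it Heavy-tailed multipliers:} an i.i.d.\ sequence $(w_i)$ with mean $0$,
variance $1$ and infinite fourth moment.\\[.5ex]
(b) {\it Subsampling:} $w_i=\one(i\in\mathcal S)/\sqrt{p_n(1-p_n)}$, where
$\mathcal S$ is a uniformly random subset of $\{1,\dots,2n\}$ of size
$k_n\to\infty$ and $p_n=k_n/(2n)\to0$.
\end{example}

\noindent{\it Proof of Example~\ref{ex}.}
In (a), the law of large numbers gives $\bar w\to0$ and \eqref{eq:W2}. Condition
\eqref{eq:W1} then follows from $2nP(|w_1|>\lambda\sqrt n)\to0$ for all
$\lambda>0$. However, $E(w_1-\bar w)^4=\infty$. In (b) we have $\kappa_n=1$ and,
for large $n$, $n^{-1/2}\max_i|w_i-\bar w|\le\sqrt{2/k_n}$. Here
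$w_1-\bar w\prob0$, so there is no limit law with variance~$1$.\hfill$\Box$

\end{document}
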